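\documentclass[10pt,reqno]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\f}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\nablag}{\nabla^g}
\newcommand{\cyc}{\mathfrak{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title{A short proof of the classification of almost contact metric manifolds
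via intrinsic endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2025, I.~Agricola, D.~Di Pinto, G.~Dileo and M.~Kuhrt showed that the
Chinea-Gonzalez class of an $\calH$-parallel almost contact metric manifold can
be found by a sequence of algebraic tests on two endomorphisms $S$ and $h$. They
also determined the class formed by all almost contact metric manifolds that
carry a characteristic connection.

We give short proofs of both theorems. A normal form for $\nablag\Phi$ and a
formula for $h$ turn every test into the vanishing of some coordinates. In the
same coordinates we solve the equation for the skew torsion directly, without
the Nijenhuis tensor and without the existence theorem of Friedrich and Ivanov.
\end{abstract}

\tableofcontents

%------------------------------------
\section{Introduction}

An almost contact metric structure on a manifold $M^{2n+1}$ consists of a
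Riemannian metric $g$, a unit vector field $\xi$, and an orthogonal complex
structure $\f$ on the hyperplane field $\calH=\xi^\perp$. Sasakian, cok\"ahler
and Kenmotsu structures are the best known examples (see \cite{Blair}). Following
the model of Gray and Hervella \cite{GH}, D.~Chinea and C.~Gonzalez \cite{CG90}
split the covariant derivative $\nablag\Phi$ of the fundamental form into twelve
components, lying in spaces $\calC_1,\dots,\calC_{12}$.

I.~Agricola, D.~Di Pinto, G.~Dileo and M.~Kuhrt \cite{ADDK} recast this
classification in terms of the \emph{intrinsic endomorphisms}
\[
S=\f\circ\nablag\xi,\qquad h=\tfrac12\mathcal{L}_\xi\f .
\]
Their classification theorem \cite[Theorem 3.1]{ADDK} is a flowchart of fourteen
tests on $(S,h)$. It starts from the \emph{$\calH$-parallel} structures, whose
$\nablag\Phi$ vanishes on horizontal triples, and ends at the single classes
$\calC_5,\dots,\calC_{12}$. Their principal application
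\cite[Theorem 4.10]{ADDK} says that a characteristic connection exists exactly
in the class
\[
\calC_1\oplus\calC_3\oplus\calC_4\oplus\calC_6\oplus\calC_7\oplus\calC_{\min},
\]
where $\calC_{\min}$ is a certain subspace of $\calC_{10}\oplus\calC_{11}$.

In \cite{ADDK} the flowchart is established branch by branch, in seven
propositions. These involve three separate orthogonality arguments and quoted
equations for the reducible classes $\calC_9\oplus\calC_{10}$ and
$\calC_6\oplus\calC_7$. The second theorem is deduced from the criterion of
Friedrich and Ivanov \cite[Theorem 8.2]{FI02}, which asks for $\xi$ to be
Killing and for the Nijenhuis tensor to be a $3$-form. Both conditions then have
to be translated into classes, and this takes further quoted characterizations.
The earlier partial classification by Agricola and H\"oll
\cite[Lemma 2.5, Theorem 2.7]{AH} rests on the same criterion. In dimension
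five, the class $\calC_{\min}$ already appears in the work of Puhle
\cite{Pu12,Pu13}, under the name $\mathcal{W}_4$.

\medskip
The purpose of this paper is to prove both theorems, in full and in every
dimension, by one short piece of linear algebra. We write $\nablag\Phi$ in terms
of a horizontal tensor $B$, two endomorphisms $s,p$ of $\calH$, and a horizontal
vector $v$. If $s_-$ is the part of $s$ that anticommutes with $\f$, then
\[
S=s+\eta\otimes v,\qquad h=s_--\tfrac12p+\tfrac12g(v,\cdot)\,\xi .
\]
All fourteen tests can be read off from these two formulas at once
(Theorem \ref{thm:flow}), so no reducible class needs an argument of its own.
In the same coordinates the unknown skew torsion can simply be solved for. Its
part containing $\eta$ is fixed by $s$ and in turn fixes $p$, and the resulting
relation $p=-2s_-$ produces $\calC_{\min}$ (Theorem \ref{thm:char}). The only
result we quote is the orthogonal decomposition of Chinea and Gonzalez, which
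defines the classes.

Several of the ingredients are known, although we prove what we need. Alexiev
and Ganchev \cite{AG} split $\nablag\Phi$ into blocks by means of seven
involutions on trilinear forms; up to sign, two of them are the involutions of
Section \ref{sec:normal}. The four blocks, and the correspondence between
$\calC_5,\dots,\calC_{10}$ and the components of $\nablag\eta$, are recorded by
Gonz\'alez-D\'avila and Mart\'in Cabrera \cite{GM,MC}. Proposition
\ref{prop:classes} is their description, written for $S$ and checked against the
defining equations. The use of two signs to treat $\calC_7,\dots,\calC_{10}$
together occurs in \cite{AH}. That the existence of a characteristic connection
is a linear problem for a $3$-form is a general principle of Friedrich and Ivanov
\cite{FI02,Fr}, and the description of the Gray-Hervella classes by complex types
is standard \cite{FFS}. Our contribution is the shorter route from these ideas to
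the two theorems of \cite{ADDK}.

%------------------------------------
\section{Coordinates for almost contact metric structures}

\subsection{Review of the Chinea-Gonzalez classes}

Let $(M^{2n+1},\f,\xi,\eta,g)$, $n\ge1$, be an almost contact metric manifold.
Thus $\xi$ is a unit vector field, $\eta=g(\xi,\cdot)$, and $\f$ is a
skew-symmetric endomorphism with $\f\xi=0$ and $\f^2=-I+\eta\otimes\xi$. Put
$\calH=\ker\eta$ and $\Phi(X,Y)=g(X,\f Y)$, and let $\nablag$ be the Levi-Civita
connection. We write $\cyc$ for the cyclic sum over three arguments, and we use
the conventions $d\eta(X,Y)=(\nablag_X\eta)Y-(\nablag_Y\eta)X$ and
$\eta\wedge\omega=\cyc(\eta\otimes\omega)$ for a $2$-form $\omega$.

On a tangent space $V$, the tensor
\[
\alpha(X,Y,Z):=(\nablag_X\Phi)(Y,Z)=-g((\nablag_X\f)Y,Z)
\]
belongs to the space $\calC(V)$ of trilinear forms satisfying
\begin{equation}\label{eq:CV}
\alpha(X,Y,Z)=-\alpha(X,Z,Y)
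=-\alpha(X,\f Y,\f Z)+\eta(Y)\alpha(X,\xi,Z)+\eta(Z)\alpha(X,Y,\xi).
\end{equation}
Differentiating $\f\xi=0$ gives
\begin{equation}\label{eq:xi}
\alpha(X,\xi,Z)=g(\f\nablag_X\xi,Z).
\end{equation}
Hence, with an orthonormal basis $(e_j)$ of $V$,
\begin{equation}\label{eq:derived}
\begin{aligned}
(\nablag_X\eta)Y&=\alpha(X,\xi,\f Y),&\qquad d\Phi&=\cyc\alpha,\\
\delta\eta&=-\textstyle\sum_j(\nablag_{e_j}\eta)e_j,&
\delta\Phi&=-\textstyle\sum_j\alpha(e_j,e_j,\cdot).
\end{aligned}
\end{equation}
For an arbitrary $\alpha\in\calC(V)$ we take \eqref{eq:derived} as the definition
of the left-hand sides. Given signs $\eps$ and $\sigma$, we abbreviate
\[
\alpha_{\eps,\sigma}(X,Y,Z):=\eps\,\eta(Y)(\nablag_{\f X}\eta)Z
+\sigma\,\eta(Z)(\nablag_Y\eta)\f X .
\]

\begin{theorem}[Chinea, Gonzalez \cite{CG90}]\label{thm:CG}
With respect to the inner product induced by $g$, the space $\calC(V)$ is the
orthogonal direct sum of $U(n)\times1$-invariant subspaces
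$\calC_1,\dots,\calC_{12}$, some of which are zero if $n\le2$. The subspaces
$\calC_2$ and $\calC_5,\dots,\calC_{12}$ are defined by the equations in
Table~\ref{tab:CG}.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cl}
\toprule
Class & Defining equations\\ \midrule
$\calC_2$ & $d\Phi=0$, \ $\nablag\eta=0$\\
$\calC_5$ & $\alpha(X,Y,Z)=\frac1{2n}\,\delta\eta\,
  [\eta(Y)\Phi(X,Z)-\eta(Z)\Phi(X,Y)]$\\
$\calC_6$ & $\alpha(X,Y,Z)=\frac1{2n}\,\delta\Phi(\xi)\,
  [\eta(Y)g(X,Z)-\eta(Z)g(X,Y)]$\\
$\calC_7$ & $\alpha=\alpha_{+,+}$, \ $\delta\Phi=0$\\
$\calC_8$ & $\alpha=\alpha_{+,-}$, \ $\delta\eta=0$\\
$\calC_9$ & $\alpha=\alpha_{-,+}$\\
$\calC_{10}$ & $\alpha=\alpha_{-,-}$\\
$\calC_{11}$ & $\alpha(X,Y,Z)=-\eta(X)\alpha(\xi,\f Y,\f Z)$\\
$\calC_{12}$ & $\alpha(X,Y,Z)=\eta(X)
  [\eta(Z)(\nablag_\xi\eta)\f Y-\eta(Y)(\nablag_\xi\eta)\f Z]$\\
\bottomrule
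\end{tabular}
\caption{The defining equations, with the signs of \cite[Table 1]{ADDK}.}
\label{tab:CG}
\end{table}

We shall not need the equations of $\calC_1$, $\calC_3$ and $\calC_4$. The
manifold is \emph{of class} $U$, for an invariant subspace $U\subset\calC(V)$, if
$\nablag\Phi$ lies in $U$ at every point. It is \emph{$\calH$-parallel} if
$\nablag\Phi$ vanishes on $\calH\times\calH\times\calH$. As usual,
\[
\calD_1=\calC_1\oplus\dots\oplus\calC_4,\qquad
\calD_2=\calC_5\oplus\dots\oplus\calC_{11},\qquad \calD_3=\calC_{12}.
\]

\subsection{A normal form and the intrinsic endomorphisms}\label{sec:normal}

Endomorphisms of $\calH$ and forms on $\calH$ are always extended to $V$ by zero
on $\xi$. In this sense $\f$ and $I_\calH=I-\eta\otimes\xi$ belong to
$\End(\calH)$.

The involutions $s\mapsto-\f s\f$ and $s\mapsto s^*$ (the adjoint) of
$\End(\calH)$ commute. So $\End(\calH)$ is the direct sum of their four joint
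eigenspaces
\[
E^{\eps,\sigma}=\{s\in\End(\calH)\mid s\f=\eps\f s,\ s^*=\sigma s\}.
\]
Splitting off $I_\calH\in E^{+,+}$ and $\f\in E^{+,-}$, we obtain
$\End(\calH)=E_5\oplus\dots\oplus E_{10}$, where
\begin{align*}
E_6&=\R I_\calH, & E_7&=\{s\in E^{+,+}\mid\tr s=0\}, & E_9&=E^{-,+},\\
E_5&=\R\f, & E_8&=\{s\in E^{+,-}\mid\tr(\f s)=0\}, & E_{10}&=E^{-,-}.
\end{align*}
We write $s=s_5+\dots+s_{10}$ accordingly. The parts of $s$ that commute and
anticommute with $\f$ are
\[
s_+=\tfrac12(s-\f s\f)=s_5+s_6+s_7+s_8,\qquad
s_-=\tfrac12(s+\f s\f)=s_9+s_{10}.
\]

\begin{lemma}\label{lem:normal}
The formula
\begin{equation}\label{eq:normal}
\alpha(X,Y,Z)=B(X,Y,Z)+\eta(X)g(pY,Z)+\eta(Y)g(SX,Z)-\eta(Z)g(SX,Y),
\end{equation}
with $S=s+\eta\otimes v$, is a linear bijection between $\calC(V)$ and the space
of quadruples $(B,s,p,v)$, where $s\in\End(\calH)$, $p\in E_{10}$, $v\in\calH$,
and $B$ is a trilinear form on $\calH$ with
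\begin{equation}\label{eq:B}
B(X,Y,Z)=-B(X,Z,Y)=-B(X,\f Y,\f Z).
\end{equation}
\end{lemma}
\begin{proof}
A trilinear form that is skew in its last two arguments is freely determined by
its restrictions to $\calH\times\calH\times\calH$,
$\{\xi\}\times\calH\times\calH$ and $V\times\{\xi\}\times\calH$. These are a form
$B$ skew in its last two arguments, a skew-symmetric $p\in\End(\calH)$, and a
linear map $S:V\to\calH$, as in \eqref{eq:normal}. The remaining condition in
\eqref{eq:CV} is empty if $Y$ or $Z$ equals $\xi$. For $Y,Z\in\calH$ it amounts
to \eqref{eq:B} and $p\f=-\f p$.
\end{proof}

We call $B,s_5,\dots,s_{10},p,v$ the \emph{coordinates} of $\alpha$.

\begin{definition}[\cite{ADDK}]
The \emph{intrinsic endomorphisms} of $M$ are $S=\f\circ\nablag\xi$ and
$h=\frac12\mathcal{L}_\xi\f$. One also sets $P=-2h+\f S\f+S$.
\end{definition}

By \eqref{eq:xi}, this $S$ is the map $S$ of Lemma \ref{lem:normal} for
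$\alpha=\nablag\Phi$.

\begin{lemma}\label{lem:h}
On every almost contact metric manifold,
\begin{equation}\label{eq:h}
P=p+\eta\otimes v-g(v,\cdot)\,\xi,\qquad
h=s_--\tfrac12p+\tfrac12g(v,\cdot)\,\xi .
\end{equation}
\end{lemma}
\begin{proof}
As $\nablag\xi$ takes values in $\calH$, we have $\nablag\xi=-\f S$. Hence
\[
2hY=(\nablag_\xi\f)Y-\nablag_{\f Y}\xi+\f\nablag_Y\xi
=(\nablag_\xi\f)Y+\f S\f Y+SY .
\]
So $P=-\nablag_\xi\f$, that is, $g(PY,Z)=\alpha(\xi,Y,Z)$, and \eqref{eq:normal}
gives the first formula. The second follows from $2h=S+\f S\f-P$, because
$S+\f S\f=2s_-+\eta\otimes v$.
\end{proof}

For an arbitrary $\alpha\in\calC(V)$ we define $P$ and $h$ by \eqref{eq:h}.

%------------------------------------
\section{Classification of \texorpdfstring{$\calH$}{H}-parallel structures}

\subsection{The flowchart}

The rows of Table \ref{tab:flow} are the fourteen arrows of
\cite[Figure 1]{ADDK}. The last column is added for the proof.

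\begin{theorem}[{\cite[Theorem 3.1]{ADDK}}]\label{thm:flow}
An almost contact metric manifold is $\calH$-parallel if and only if it is of
class $\calD_2\oplus\calD_3$. In each row of Table \ref{tab:flow}, a manifold of
the given class belongs to the subclass if and only if it passes the test. A
condition in parentheses is an equivalent form of the test.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{rllll}
\toprule
 & Class & Test & Subclass & In coordinates\\ \midrule
1 & $\calD_2\oplus\calD_3$ & $S|_\calH=0$ and $\f h=0$ & $\calC_{12}$ & $s=p=0$\\
2 & $\calD_2\oplus\calD_3$ & $S\xi=0$ & $\calD_2$ & $v=0$\\ \midrule
3 & $\calD_2$ & $S=0$ & $\calC_{11}$ & $s=0$\\
4 & $\calD_2$ & $P=0$ \ ($2h=S+\f S\f$)
  & $\calC_5\oplus\dots\oplus\calC_{10}$ & $p=0$\\ \midrule
5 & $\calC_5\oplus\dots\oplus\calC_{10}$ & $S\f=-\f S$ \ ($h=S$)
  & $\calC_9\oplus\calC_{10}$ & $s_+=0$\\
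6 & $\calC_5\oplus\dots\oplus\calC_{10}$ & $S\f=\f S$ \ ($h=0$)
  & $\calC_5\oplus\dots\oplus\calC_8$ & $s_-=0$\\ \midrule
7 & $\calC_9\oplus\calC_{10}$ & $S$ symmetric & $\calC_9$ & $s_{10}=0$\\
8 & $\calC_9\oplus\calC_{10}$ & $S$ skew-symmetric & $\calC_{10}$ & $s_9=0$\\
\midrule
9 & $\calC_5\oplus\dots\oplus\calC_8$ & $S$ symmetric
  & $\calC_6\oplus\calC_7$ & $s_5=s_8=0$\\
10 & $\calC_5\oplus\dots\oplus\calC_8$ & $S$ skew-symmetric
  & $\calC_5\oplus\calC_8$ & $s_6=s_7=0$\\ \midrule
11 & $\calC_5\oplus\calC_8$ & $S=-\frac1{2n}\tr(\f S)\,\f$ & $\calC_5$ & $s_8=0$\\
12 & $\calC_5\oplus\calC_8$ & $\tr(\f S)=0$ & $\calC_8$ & $s_5=0$\\ \midrule
13 & $\calC_6\oplus\calC_7$ & $S=\frac1{2n}\tr(S)\,(I-\eta\otimes\xi)$
  & $\calC_6$ & $s_7=0$\\
14 & $\calC_6\oplus\calC_7$ & $\tr S=0$ & $\calC_7$ & $s_6=0$\\
\bottomrule
\end{tabular}
\caption{The flowchart, one arrow per row.}
\label{tab:flow}
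\end{table}

The theorem will follow from Lemma \ref{lem:h} and the next proposition, which
assigns one coordinate to each class.

\begin{proposition}\label{prop:classes}
The spaces $\calD_1$, $\calC_i$ $(5\le i\le10)$, $\calC_{11}$ and $\calC_{12}$
consist of the tensors whose coordinates all vanish, except possibly $B$, $s_i$,
$p$ and $v$, respectively.
\end{proposition}
\begin{proof}
By \eqref{eq:derived} and \eqref{eq:normal},
\[
(\nablag_X\eta)Y=g(SX,\f Y),\qquad \delta\eta=\tr(\f s),\qquad
\delta\Phi(\xi)=\tr s .
\]
So the right-hand sides for $\calC_5$, $\calC_6$, $\calC_{11}$, $\calC_{12}$ in
Table \ref{tab:CG} already have the form \eqref{eq:normal}, with $(B,s,p,v)$
replaced respectively by
\[
\big(0,-\tfrac1{2n}\tr(\f s)\f,0,0\big),\quad
\big(0,\tfrac1{2n}\tr(s)I_\calH,0,0\big),\quad (0,0,p,0),\quad (0,0,0,v).
\]
Since coordinates are unique, this settles these four classes. For
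$\calC_7,\dots,\calC_{10}$ we have
\begin{equation}\label{eq:signs}
\alpha_{\eps,\sigma}(X,Y,Z)=-\eps\,\eta(Y)g(\f s\f X,Z)-\sigma\,\eta(Z)g(SY,X).
\end{equation}
Suppose that $\alpha=\alpha_{\eps,\sigma}$. Taking $Y,Z\in\calH$ gives $B=0$ and
$p=0$. Taking $Y=\xi$, $Z\in\calH$ gives $S=-\eps\f s\f$, that is, $v=0$ and
$s\f=\eps\f s$. Taking $Z=\xi$ and $X,Y\in\calH$ gives $s^*=\sigma s$.
Conversely, under these conditions \eqref{eq:signs} and \eqref{eq:normal} agree.
They also imply $\delta\Phi=\tr(s)\,\eta$, so the additional equations for
$\calC_7$ and $\calC_8$ are the trace conditions that define $E_7$ and $E_8$.

It follows that $\calD_2\oplus\calD_3=\{B=0\}$. In an orthonormal basis
containing $\xi$, the first term of \eqref{eq:normal} is supported on the
horizontal triples and the other terms on the remaining triples. Hence
$\calD_1=(\calD_2\oplus\calD_3)^\perp$ is given by $s=p=0$ and $v=0$.
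\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
By Proposition \ref{prop:classes}, a tensor lies in a sum of the spaces
$\calD_1,\calC_5,\dots,\calC_{12}$ exactly when the coordinates of the omitted
spaces vanish. This proves the first assertion, as $\calH$-parallel means $B=0$.
It also shows that in each row the last column defines the subclass within the
class. It remains to compare that column with the test, using
$S=s+\eta\otimes v$ and \eqref{eq:h}.

We have $S|_\calH=s$ and $S\xi=v$, and $\f h=-\frac12\f p$ if $s=0$. This gives
rows 1 and 2. If $v=0$, then $S=s$ and $P=p$, which gives rows 3 and 4. If also
$p=0$, then $S=s_++s_-$ and $h=s_-$, which gives rows 5 and 6. Rows 7--10 hold
because the symmetric and skew-symmetric parts of $s$ are $s_6+s_7+s_9$ and
$s_5+s_8+s_{10}$. Rows 11--14 restate the splittings $E^{+,-}=E_5\oplus E_8$ and
$E^{+,+}=E_6\oplus E_7$.
\end{proof}

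\subsection{Structures of mixed class}

\begin{remark}
Neither Lemma \ref{lem:h} nor Proposition \ref{prop:classes} assumes $B=0$. On
any almost contact metric manifold one recovers
\[
s=S|_\calH,\qquad v=S\xi,\qquad p=2s_-+2\f^2h .
\]
So $(S,h)$ gives each of the components in $\calC_5,\dots,\calC_{12}$
explicitly, also for the sums that are not nodes of the flowchart.
\end{remark}

\begin{example}\label{ex:nearly}
A structure is nearly cosymplectic if $\alpha$ is a $3$-form. Then
$\alpha(\xi,\xi,Z)=0$ and $\alpha(\xi,Y,Z)=-\alpha(Y,\xi,Z)$, so $v=0$ and
$s=-p\in E_{10}$. The component of $\alpha$ in $\calD_2\oplus\calD_3$ therefore
lies in $\calC_{10}\oplus\calC_{11}$, and $h=\frac32S$, in agreement with
\cite[Section 3.1]{ADDK}.
\end{example}

%------------------------------------
\section{The characteristic connection}

A \emph{characteristic connection} is a metric connection $\nabla$ for which
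$\f$, $\xi$, $\eta$ are parallel and whose torsion $T(X,Y,Z)=g(T(X,Y),Z)$ is a
$3$-form.

\subsection{The class \texorpdfstring{$\calC_{\min}$}{Cmin} and the horizontal
equation}

Following \cite{ADDK}, let
$\calC_{\min}=\{\alpha\in\calD_2\oplus\calD_3\mid h=2S\}$.

\begin{lemma}\label{lem:min}
The space $\calC_{\min}$ is given by $B=0$, $v=0$, $s\in E_{10}$ and $p=-2s$. In
particular, $\calC_{\min}\subset\calC_{10}\oplus\calC_{11}$.
\end{lemma}
\begin{proof}
By \eqref{eq:h}, the equation $h=2S$ evaluated on $\xi$ says that $v=0$. It then
becomes $s_--\frac12p=2s_++2s_-$. The parts that commute and anticommute with
$\f$ are $s_+=0$ and $p=-2s_-$. As $p\in E_{10}$, this is the claim.
\end{proof}

\begin{lemma}\label{lem:hor}
For $B\in\calD_1$, the equation
\begin{equation}\label{eq:hor}
2B(X,Y,Z)=\tau(X,\f Y,Z)+\tau(X,Y,\f Z)\qquad(X,Y,Z\in\calH)
\end{equation}
has at most one solution $\tau\in\Lambda^3\calH^*$. It has one if and only if
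$B\in\calC_1\oplus\calC_3\oplus\calC_4$.
\end{lemma}
\begin{proof}
Write $\calH\otimes\mathbb{C}=L\oplus\bar L$, where $L$ is the $i$-eigenspace of
$\f$, and extend all forms complex multilinearly. A prime will denote restriction
to $L\times L\times L$, and a double prime restriction to
$\bar L\times L\times L$. For a form that is skew in $Y,Z$, condition
\eqref{eq:B} says that it vanishes when $Y\in L$ and $Z\in\bar L$. Since $B$ and
$\tau$ are real, the maps $B\mapsto(B',B'')$ and $\tau\mapsto(\tau',\tau'')$ are
thus real linear isomorphisms
\[
\calD_1\cong(L^*\otimes\Lambda^2L^*)\oplus(\bar L^*\otimes\Lambda^2L^*),\qquad
\Lambda^3\calH^*\cong\Lambda^3L^*\oplus(\bar L^*\otimes\Lambda^2L^*),
\]
and $|B|^2=2|B'|^2+2|B''|^2$ for the Hermitian norms. The right-hand side of
\eqref{eq:hor} is also skew in $Y,Z$ and vanishes for $Y\in L$, $Z\in\bar L$. So
the equation reads
\begin{equation}\label{eq:tau}
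B'=i\tau',\qquad B''=i\tau''.
\end{equation}
This determines $\tau$, and it can be solved exactly when $B'\in\Lambda^3L^*$.

Now $\calC_2=\{A\in\calD_1\mid\cyc A=0\}$. For $A\in\calD_1$ we have
$(\cyc A)'=\cyc A'$ and $(\cyc A)''=A''$, since in the second case two of the
three terms vanish. So $\calC_2$ is given by $A''=0$ and $\cyc A'=0$. As
$\frac13\cyc$ is the orthogonal projection of $L^*\otimes\Lambda^2L^*$ onto
$\Lambda^3L^*$, the condition $B'\in\Lambda^3L^*$ means that $B\perp\calC_2$. By
Theorem \ref{thm:CG}, this means that $B\in\calC_1\oplus\calC_3\oplus\calC_4$.
\end{proof}

\subsection{Solving for the skew torsion}

\begin{theorem}[{\cite[Theorem 4.10]{ADDK}}]\label{thm:char}
Let $(M,\f,\xi,\eta,g)$ be an almost contact metric manifold.
\begin{enumerate}
\item A characteristic connection exists if and only if $M$ is of class
$\calC_1\oplus\calC_3\oplus\calC_4\oplus\calC_6\oplus\calC_7\oplus\calC_{\min}$.
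It is then unique.
\item If $M$ is $\calH$-parallel, a characteristic connection exists if and only
if $M$ is of class $\calC_6\oplus\calC_7\oplus\calC_{\min}$. Its torsion is then
$T=\eta\wedge d\eta$.
\end{enumerate}
\end{theorem}
\begin{proof}
The metric connection whose torsion is a given $3$-form $T$ is
$\nabla_XY=\nablag_XY+\frac12T(X,Y)$. It is characteristic if and only if
$\nabla\Phi=0$. Indeed, $\nabla\Phi=0$ gives $\nabla\f=0$, and then the unit
section $\xi$ of $\ker\f$ and its dual $\eta$ are parallel. Written out,
$\nabla\Phi=0$ is the equation
\begin{equation}\label{eq:T}
2\alpha(X,Y,Z)=T(X,\f Y,Z)+T(X,Y,\f Z).
\end{equation}

Every $3$-form is uniquely $T=\tau+\eta\wedge g(W\cdot,\cdot)$, with
$\tau\in\Lambda^3\calH^*$ and $W\in\End(\calH)$ skew-symmetric. Both sides of
\eqref{eq:T} are skew in $Y,Z$, so it suffices to evaluate them on $(X,Y,Z)$,
$(X,\xi,Z)$, $(\xi,Y,Z)$ and $(\xi,\xi,Z)$, with $X,Y,Z\in\calH$. The first
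triple gives \eqref{eq:hor}, which Lemma \ref{lem:hor} solves. The other three
give
\begin{equation}\label{eq:vert}
2s=\f W,\qquad 2p=W\f-\f W,\qquad v=0 .
\end{equation}
The first of these equations says that $W=-2\f s$, and the second then becomes
$p=-2s_-$. We still need $W$ to be skew-symmetric. For $u\in E^{\eps,\sigma}$ one
has $(\f u)^*=-\eps\sigma\,\f u$, so the symmetric part of $\f s$ is
$\f(s_5+s_8+s_9)$. Therefore \eqref{eq:vert} is solvable if and only if
\[
v=0,\qquad s_5=s_8=s_9=0,\qquad p=-2s_{10}.
\]
By Proposition \ref{prop:classes} and Lemma \ref{lem:min}, this says that the
component of $\alpha$ in $\calD_2\oplus\calD_3$ lies in
$\calC_6\oplus\calC_7\oplus\calC_{\min}$. When a solution of \eqref{eq:T} exists
at every point, it is given by \eqref{eq:tau} and $W=-2\f s$, so it is unique and
smooth. This proves~1.

If $M$ is $\calH$-parallel, then $B=0$, so the class reduces as stated and
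$\tau=0$. Moreover $\nablag\xi=-\f s=\frac12W$, whence
$d\eta=g(W\cdot,\cdot)$ and $T=\eta\wedge d\eta$.
\end{proof}

\begin{remark}
The coordinates $s_{10}$ and $p$ range over the same space $E_{10}$. The
invariant subspaces $\calC_{\lambda,\mu}\subset\calC_{10}\oplus\calC_{11}$ of
\cite{ADDK} consist of the tensors with $(s,p)=(\lambda u,\mu u)$,
$u\in E_{10}$, and \eqref{eq:vert} selects $(\lambda,\mu)=(1,-2)$. In Example
\ref{ex:nearly} we found $(1,-1)$ instead, so a nearly cosymplectic manifold can
have a characteristic connection only if $S=0$, that is, $\nablag\xi=0$.
\end{remark}

%------------------------------------
\end{document}
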